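\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\qecc}{\textsc{QECC}}
\newcommand{\qwick}{\textsf{QwickCluster}}
\newcommand{\spara}[1]{\smallskip\noindent{\bf #1}}

\title{Query-Efficient Correlation Clustering by One Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Correlation clustering} asks for a partition of $n$ objects that
contradicts as few pairwise similarity judgments as possible.
Garc\'ia-Soriano, Kutzkov, Bonchi and Tsourakakis proved that the random pivot
algorithm, halted when a budget of $Q$ queries runs out, has expected cost at
most $3\cdot\opt+\frac{n^3}{2Q}$.

We prove their theorem by a short induction that looks only at the first pivot.
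The proof assumes no earlier result, not even the $3$-approximation guarantee
of the pivot algorithm. The same induction handles non-adaptive queries, and
one further count of triples gives the additive term $\frac{n^3}{6(Q-n)}$ for
$Q>n$.
\end{abstract}

\section{Introduction}

In \emph{correlation clustering}~\cite{BBC}, the input is a simple graph
$G=(V,E)$ on $n$ vertices, whose edges join the similar pairs. A clustering is
a partition of $V$. Its \emph{disagreements} are the edges between clusters and
the non-edges within clusters, and its \emph{cost} is their number. The least
possible cost is $\opt(G)$, or $\opt$ for short.

When comparisons are expensive, the graph is revealed only through
\emph{queries}, each of which tells whether one pair is an edge. This leads to
the question studied in~\cite{BGK,BCPV,GKBT}.

\begin{problem}
How small an expected cost can be guaranteed with at most $Q$ queries?
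\end{problem}

The main theorem of Garc\'ia-Soriano et al.~\cite[Thm.~3.1]{GKBT} is that their
algorithm \qecc\ achieves $3\cdot\opt+\frac{n^3}{2Q}$. They complement it with
a lower bound, which is a separate result and is not revisited here.

\spara{Contributions.}
\begin{itemize}
\item We give a simpler proof of that theorem, for the same algorithm and with
the same constants (Theorem~\ref{thm:main}). The idea is to multiply the
additive error by $Q$ and induct on the resulting inequality. The product
splits into one part for the queries of the first pivot and one for the
remaining budget, and the number of edges cancels between the two parts.
\item We obtain the non-adaptive guarantee in the same way
(Theorem~\ref{thm:nonadaptive}).
\item We improve the additive term by a factor that tends to $3$ as $Q/n$ grows
(Theorem~\ref{thm:sharp}).
\end{itemize}

\section{Related work}

\spara{Correlation clustering.}
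The pivot algorithm \qwick, its approximation ratio $3$, and the use of bad
triangles are due to Ailon, Charikar and Newman~\cite{ACN}. Charging the cost
one pivot step at a time is also standard: see van Zuylen and
Williamson~\cite{vZW}, Chawla et al.~\cite{CMSY}, and, for the comparison with
the decrease of $\opt$, Lolck, Thorup and Yan~\cite{LTY}.
Lemma~\ref{lem:step} is this known argument, written out so that the proof is
complete.

\spara{Query-efficient algorithms.}
The trade-off $3\cdot\opt+O(n^3/Q)$ goes back to Bonchi, Garc\'ia-Soriano and
Kutzkov~\cite{BGK}. The proof in~\cite{GKBT} takes the ratio $3$
from~\cite{ACN} and bounds the number of edges left after $r$ pivots. It uses
an auxiliary sequence of random graphs, the Cauchy--Schwarz inequality, a
coupling with a slowed-down algorithm, Jensen's inequality and a quadratic
recurrence. It then compares the halted run with a complete run and converts
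pivots into queries. None of these steps is needed below.

We use instead the fact that the expected size of a pivot's cluster is one plus
the average degree. This fact already motivates the algorithm in~\cite{BGK}.
The closest earlier proof is that of Bressan, Cesa-Bianchi, Paudice and
Vitale~\cite{BCPV}, who obtain a larger additive term for a variant of the
algorithm. They divide the errors into types and bound one type by the packing
argument of~\cite{ACN}. As we recall their supplementary proof, they bound the
leftover edges by summing the numbers of vertices removed over all rounds and
using the monotonicity of the residual degrees. Our proof shares with theirs
the principle that many edges force the removal of many vertices. What it adds
is an induction on the final guarantee, with the budget as a parameter. This
removes the need to index or count rounds, classify errors, or analyze the
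graph at the stopping time.

\section{Algorithm and analysis}

For a vertex $v$, let $C_v$ consist of $v$ and its neighbors, and let
$G_v=G-C_v$. The algorithm of~\cite{GKBT}, written recursively, is as follows.
Without the budget test it is \qwick.

\begin{quote}
\textbf{Algorithm} $\qecc(G,Q)$, where $G$ has $n$ vertices.
\begin{enumerate}
\item If $n=0$ or $Q<n-1$, make every vertex a singleton cluster and stop.
\item Choose a uniformly random pivot $v$, and find $C_v$ with $n-1$ queries.
\item Output the cluster $C_v$ and run $\qecc(G_v,\,Q-n+1)$.
\end{enumerate}
\end{quote}

\begin{theorem}[Garc\'ia-Soriano et al.~\cite{GKBT}]\label{thm:main}
For every graph $G$ on $n$ vertices and every $Q>0$, the expected cost of
$\qecc(G,Q)$ is at most
\[
3\cdot\opt(G)+\frac{n^3}{2Q}.
\]
The algorithm makes at most $Q$ queries and, with unit-cost queries, takes time
$O(Q)$.
\end{theorem}

In the time bound, when $Q<n-1$ the answer ``all singletons'' is understood to
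be returned as such, since listing $n$ labels takes any algorithm $n$ steps.

\subsection{Analysis of \qecc}

Let $m$ be the number of edges of $G$, and let $n_v$ and $m_v$ be the numbers
of vertices and edges of $G_v$. Let $x_v$ count the disagreements created by
the cluster $C_v$, namely the non-edges inside it and the edges leaving it. We
write $\E_v$ for the average over $v\in V$.

\begin{lemma}\label{lem:step}
If $n\ge1$, then $\E_v\,[\,x_v+3\opt(G_v)\,]\le 3\opt(G)$.
\end{lemma}

\begin{proof}
Call a set of three vertices \emph{bad} if it spans exactly two edges, and let
$t$ be the number of bad sets. A pair $ab$ is counted by $x_v$ exactly when
$\{v,a,b\}$ is bad. Hence $\sum_v x_v=3t$.

Fix an optimal clustering, and let $y_v$ count its disagreements that have an
endpoint in $C_v$. Restricting this clustering to $G_v$ shows that
$\opt(G_v)\le\opt(G)-y_v$. Every bad set contains one of its disagreements,
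say $ab$, because lying in the same cluster is transitive. The third vertex $v$
of the set is adjacent to $a$ or $b$, so $y_v$ counts $ab$. Since $v$ and $ab$
determine the set, $\sum_v y_v\ge t$. Thus $\E_v\,x_v\le3\,\E_v\,y_v$, and the
lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D=D(G,Q)$ be the expected cost of $\qecc(G,Q)$ minus $3\opt(G)$. We show
by induction on $n$ that, for all $Q\ge0$,
\begin{equation}\label{eq:claim}
D\le m\qquad\text{and}\qquad 2QD\le n^3 .
\end{equation}
If $n=0$, then $D=0$. If $Q<n-1$, the cost is $m$, so $D\le m$ and
$2QD\le2nm\le n^3$.

Otherwise put $Q'=Q-n+1\ge0$. Given the pivot $v$, the cost is $x_v$ plus the
cost of $\qecc(G_v,Q')$, so Lemma~\ref{lem:step} gives
\begin{equation}\label{eq:rec}
D\le\E_v\,D(G_v,Q').
\end{equation}
By induction, $D\le\E_v\,m_v\le m$ and $2Q'D\le\E_v\,n_v^3\le n^2\,\E_v\,n_v$.
The average degree is $2m/n$, so $\E_v\,n_v\le n-2m/n$. Therefore
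\[
2QD\;=\;2(n-1)D+2Q'D\;\le\;2nm+n^2\Bigl(n-\frac{2m}{n}\Bigr)\;=\;n^3 ,
\]
which proves~\eqref{eq:claim}.

Step~1 enforces the query budget. Each pivot takes time proportional to its
number of queries, apart from at most one final pivot on a single vertex.
Setting up the vertex list and listing the singletons take time $O(n)$, which
is $O(Q)$ when $Q\ge n-1$.
\end{proof}

\subsection{A non-adaptive algorithm}

Let $n\ge2$ and $k=\lfloor Q/(n-1)\rfloor$. Following~\cite[Sec.~3.2]{GKBT},
draw $k$ independent uniform samples from $V$ and query all pairs that contain
a sample. Then go through the samples in order. A sample that is still
unclustered forms a cluster with its unclustered neighbors, and any other
sample is skipped. The vertices left at the end become singletons.

\begin{theorem}[\cite{GKBT}]\label{thm:nonadaptive}
This algorithm has the guarantees of Theorem~\ref{thm:main}, and its queries
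are non-adaptive.
\end{theorem}

\begin{proof}
It makes at most $k(n-1)\le Q$ queries, all fixed in advance, and spends $O(n)$
time per sample.

Suppose that $j$ samples remain and that the unclustered vertices induce a
graph $H$ with $h$ vertices and $e$ edges. Let $D_j(H)$ be the expected cost of
the resulting clustering of $H$ minus $3\opt(H)$. We show by induction on $j$
that
\[
D_j(H)\le e\qquad\text{and}\qquad 2(j+1)D_j(H)\le nh .
\]
For $j=0$ the cost is $e$, and $2e\le nh$. For $j\ge1$, let $H'$ be the graph
left after the next sample. That sample either misses $H$ and changes nothing,
or is a uniform pivot of $H$. Lemma~\ref{lem:step} therefore gives
$D_j(H)\le\E\,D_{j-1}(H')$. The expected number of vertices removed is
$(h+2e)/n$. By induction, $D_j(H)\le e$ and
$2jD_j(H)\le n\,\E\,|V(H')|\le nh-2e$. Adding twice the first inequality to the
second completes the step.

Finally, $k+1>Q/n$, so $D_k(G)\le\frac{n^2}{2(k+1)}\le\frac{n^3}{2Q}$.
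\end{proof}

\section{A sharper bound}

The constant $\frac12$ in Theorem~\ref{thm:main} cannot be lowered for all
budgets at once. On the complete graph with $Q=n-2$, we have $\opt=0$, while
\qecc\ pays $\binom n2\sim\frac{n^3}{2Q}$. For $Q>3n/2$, however, the same
induction gives more.

\begin{theorem}\label{thm:sharp}
For $Q>n$, the expected cost of $\qecc(G,Q)$ is at most
$3\cdot\opt(G)+\frac{n^3}{6(Q-n)}$.
\end{theorem}

\begin{proof}
We begin with a count in the style of Goodman~\cite{Goodman}. The sum
$\sum_v2m_v$ counts the ordered triples $(v,a,b)$ in which $ab$ is an edge of
$G_v$. Each such triple has $b\in C_a$ and $v\notin C_a$, so
\begin{equation}\label{eq:triples}
\sum_v 2m_v\le\sum_a n_a(n-n_a).
\end{equation}

We now show by induction on $n$ that $6(Q-n)D(G,Q)\le n^3$ for all $Q\ge n$.
The case $n=0$ is trivial. For $n\ge1$, put $Q'=Q-n+1$ and $D_v=D(G_v,Q')$.
By~\eqref{eq:claim} we have $D_v\le m_v$, and we claim that
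\[
6Q'D_v\le n_v^3+6n_vm_v .
\]
If $Q'<n_v$, this follows from $D_v\le m_v$. Otherwise, add the induction
hypothesis $6(Q'-n_v)D_v\le n_v^3$ to $6n_vD_v\le6n_vm_v$. Now~\eqref{eq:rec}
and~\eqref{eq:triples} give
\[
6Q'D(G,Q)\le\E_v\bigl[n_v^3+6nm_v\bigr]
\le\E_v\bigl[n_v^3+3n\,n_v(n-n_v)\bigr]
=\E_v\bigl[n^3-(n-n_v)^3\bigr]\le n^3 .
\]
Since $0\le Q-n\le Q'$, the induction is complete.
\end{proof}

\section{Conclusions}

The guarantee of \qecc\ follows from two facts about a single random pivot. In
expectation, its disagreements are at most three times the decrease in $\opt$,
and it removes at least $2m/n$ vertices.

The best constant in the additive term as $Q/n\to\infty$ remains to be
determined. Take $k$ disjoint cliques of size $k$, so that $n=k^2$ and
$\opt=0$. Choose the budget that runs out exactly when $\lfloor\theta k\rfloor$
cliques are left, for a fixed $\theta\in(0,1)$. As $k\to\infty$, we have
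$Q\sim(1-\theta^2)k^3/2$, and the cost is asymptotic to $\theta k^3/2$. For
$\theta=1/\sqrt3$, the cost is thus asymptotic to $\frac{n^3}{6\sqrt3\,Q}$.
Together with Theorem~\ref{thm:sharp}, this places the best constant for \qecc\
between $\frac1{6\sqrt3}$ and $\frac16$.

\end{document}
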